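\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[The lowest eigenvalue of the connection Laplacian]
{Inverse problems for the lowest eigenvalue of the connection Laplacian}
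\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact Riemannian manifold with boundary, a vector bundle over
it, a metric connection and a potential are determined, up to isometry and gauge,
by the lowest eigenvalue of the connection Laplacian with Robin coefficient
$t\alpha$, known as a function of the number $t$. Here $\alpha$ is one fixed
generic smooth function supported in a small boundary patch, and the same $\alpha$
works for all manifolds, connections and potentials. As corollaries we show that
the perturbation series of a single ground state energy determines a scalar
Schr\"odinger operator and its manifold, and we obtain a version of Borg's theorem
in every dimension, with a sequence of spectra in place of two.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that one eigenvalue is enough to recover a Riemannian manifold, a
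vector bundle over it, a connection and a potential. We record the lowest
eigenvalue of the connection Laplacian while a Robin boundary condition on a small
patch is tightened. The profile of the Robin coefficient is fixed once and for
all, and only its strength varies. No eigenfunction is observed.

On an interval, two spectra determine a potential \cite{Borg,Levinson}. The usual
substitute in higher dimensions is Gel'fand's problem \cite{Gelfand}, in which one
is given all the eigenvalues and the boundary values of all the eigenfunctions, or
equivalently the hyperbolic Dirichlet-to-Neumann map. For the connection Laplacian
that problem was solved by Kurylev, Oksanen and Paternain \cite{KOP}, with no
assumption on the geometry. We keep this generality, and replace their data, a
kernel depending on time and on two boundary points, by a sequence of ground state
energies.

Let us give the precise statements. Fix integers $m\ge2$ and $n\ge1$. A
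\emph{structure} is a quintuple $\M=(M,g,E,\nabla,V)$. Here $(M,g)$ is a smooth,
compact, connected Riemannian manifold of dimension $m$ with non-empty boundary,
$E\to M$ is a real vector bundle of rank $n$ with a fibre metric
$\pair{\cdot,\cdot}$, $\nabla$ is a smooth compatible connection, and $V$ is a
smooth symmetric endomorphism of $E$. We write $P=\nabla^*\nabla$ and
\[
q(u)=\int_M\big(|\nabla u|^2+\pair{Vu,u}\big)\,d\mathrm{vol}_g,
\qquad u\in H^1(M;E).
\]
Two structures are \emph{isomorphic} if there is a smooth bundle isomorphism
$\Phi:E_1\to E_2$ that is orthogonal on the fibres, covers an isometry
$\Psi:M_1\to M_2$, and satisfies $\Phi^*\nabla_2=\nabla_1$ and $\Phi^*V_2=V_1$.

Let $B$ be the open unit ball of $\R^{m-1}$. A \emph{marking} of $\M$ is a smooth
embedding $\overline B\to\p M$ together with a smooth orthonormal frame of $E$ over
its image. The image, which we call the patch and identify with $\overline B$, may
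be as small as we like. Sections over the patch are then $\R^n$-valued functions.
Denote by $\Sym(n)$ the real symmetric $n\times n$ matrices, and put
\[
\A=\{\alpha\in C^\infty(\R^{m-1};\Sym(n));\ \alpha\ge0,\
\alpha=0\text{ outside }B\}.
\]
With the $C^\infty$ topology, $\A$ is a complete metric space. For a marked
structure $\M$ and $\alpha\in\A$ we define
\begin{equation}\label{lambda}
\lambda(\M,\alpha)=\min\Big\{q(u)+\int_B\pair{\alpha u,u}\,dS;\
u\in H^1(M;E),\ \norm{u}_{L^2}=1\Big\},
\end{equation}
where $dS$ is the Riemannian measure of $\p M$. This is the lowest eigenvalue of
\begin{equation}\label{robin}
(P+V)u=\lambda u\ \text{ in }M,\qquad
\nabla_\nu u=\alpha u\ \text{ on }B,\qquad
\nabla_\nu u=0\ \text{ on }\p M\setminus B,
\end{equation}
with $\nu$ the inward unit normal. Our main result is the following.

\begin{Theorem}\label{main}
Let $\T\subset(0,\infty)$ be unbounded. There is a dense $G_\delta$ set
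$\G\subset\A$ such that every $\alpha\in\G$ has the following property. If two
marked structures $\M_1$ and $\M_2$ satisfy
\[
\lambda(\M_1,t\alpha)=\lambda(\M_2,t\alpha),\qquad t\in\T,
\]
then they are isomorphic.
\end{Theorem}

One may take, for instance, $\T=\{1,2,3,\dots\}$. The order of the quantifiers is
the point of the theorem: $\G$ depends only on $m$, $n$ and $\T$. The structures
need not be generic, close to each other, or carried by the same manifold. The
metric is not known even on the patch, and the lowest eigenvalue may be multiple.
We do not claim that the isomorphism respects the markings.

The theorem holds also for Hermitian bundles, provided that $\alpha$ is taken to be
real-linear, and with the Dirichlet condition outside the patch, see Remarks
\ref{hermitian} and \ref{dirichlet}. It is false for every finite $\T$, and it can
fail for non-generic $\alpha$, see Section \ref{examples}.

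As a first corollary, consider the scalar case, in which $E=M\times\R$ and
$\nabla=d$. Then \eqref{robin} is the ordinary Robin problem for $-\Delta_g+V$, and
its lowest eigenvalue has a convergent perturbation series
\[
\lambda(\M,t\alpha)=c_0+c_1t+c_2t^2+\cdots,\qquad |t|\text{ small}.
\]

\begin{Corollary}\label{series}
For $\alpha$ in a dense $G_\delta$ subset of $\A$, the coefficients
$c_0,c_1,c_2,\dots$ determine every scalar structure $(M,g,V)$ up to isometry. In
particular, they determine every bounded smooth connected domain in $\R^m$ up to
congruence.
\end{Corollary}

If the whole spectrum is measured, then large values of $t$ are not needed for any
bundle. This gives the following form of Borg's theorem.

\begin{Corollary}\label{borg}
Let $\T\subset[0,\infty)$ be any infinite set. For $\alpha$ in a dense $G_\delta$
subset of $\A$, the spectra of \eqref{robin} with the coefficients $t\alpha$,
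$t\in\T$, determine every marked structure up to isomorphism.
\end{Corollary}

We turn to earlier work. Gel'fand's problem was solved for potentials in
\cite{NSU,Novikov}, and for Riemannian manifolds by the Boundary Control method
\cite{Belishev87,BK} combined with Tataru's unique continuation theorem
\cite{Tataru}, see the monograph \cite{KKL}. One spectrum does not determine a
manifold or a domain \cite{Sunada,GWW}. The result closest to ours is due to
Kurylev, Lassas and Weder \cite{KLW}. They determine a scalar Schr\"odinger
operator on an unknown manifold from \emph{all} its Robin eigenvalues, known for an
\emph{infinite dimensional} family of coefficients that vary on a part of the
boundary. Hannukainen, Kulikov, Lassas and Oksanen \cite{HKLO} recently obtained
stability and a numerical method for such data on an interval. Hall and Lucha
\cite{HL} also use a ground state energy as a function of a coupling constant, but
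there the unknown is the radial potential that the constant multiplies.

The proof has two steps. The first shows that the lowest eigenvalues for an
explicit increasing sequence of piecewise constant Robin coefficients determine
the structure (Theorem \ref{sequence}). No genericity is involved here. As in
\cite{KLW}, the first variation of an eigenvalue gives the boundary values of the
eigenfunction. We use the second variation to do without the higher eigenvalues.
The argument ends with a variant of the Boundary Control method, phrased in terms
of distance functions as multiplication operators, in the spirit of
\cite{Belishev13}.

The second step makes a single coefficient $t\alpha$ imitate that sequence as $t$
grows. We give $\alpha$ thin ridges of very different heights. They turn into
Dirichlet conditions one generation after another, and together they act as a
bounded Robin coefficient. This last effect is classical in homogenization
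\cite{CM,DL,BBC}. The idea of packing many experiments into a single one has been
used for the wave equation in \cite{HLO}.

The second step rests on compactness and Baire's theorem. It gives neither a
stability estimate nor a test for whether a given $\alpha$ belongs to $\G$. Nor do
we settle whether finitely many complete spectra can suffice, which would be the
exact analogue of Borg's theorem.

Section 2 collects preliminaries on families of structures, the direct problem and
unique continuation. Section 3 contains the first step of the proof, and Section 4
the second. In Section 5 we prove the corollaries and give the examples.

\section{Preliminaries}

\subsection{Compact families of structures}\label{families}

To have compactness at our disposal we must allow finite smoothness. A
\emph{$C^5$ structure} is defined as above, except that $g$, $\nabla$ and $V$ have
$C^5$ coefficients. The manifold, the bundle, its fibre metric and the marking
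remain smooth.

We call two $C^5$ structures isomorphic if there are a distance preserving
bijection $\Psi:M_1\to M_2$ and a continuous, fibrewise orthogonal bundle map
$\Phi$ over $\Psi$, such that $V_2\Phi=\Phi V_1$ and $\Phi$ commutes with parallel
transport along the geodesic segments in $M_1^\inter$. For smooth structures this
agrees with the earlier definition. Indeed, in the interior $\Psi$ is linear in
normal coordinates and $\Phi$ is constant in radially parallel frames, so both are
smooth there and $\Phi^*\nabla_2=\nabla_1$. Near the boundary, use boundary normal
coordinates and frames that are parallel along the normal geodesics. In these
coordinates $\Psi$ preserves the normal variable, while its tangential part and
$\Phi$ do not depend on that variable. Hence both are smooth up to the boundary.

A \emph{model} consists of $M$, the bundle $E$ with its fibre metric, and a
marking. There are only countably many models up to isomorphism. This is because
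there are countably many compact manifolds and vector bundles over them, finitely
many embeddings $\overline B\to\p M$ up to isotopy by the disc theorem
\cite[Ch.~8]{Hirsch}, and at most two orthonormal frames over $\overline B$ up to
gauge. By a \emph{compact family} we mean a set of $C^5$ structures on one model
that is compact in the $C^5$ topology.

\begin{Lemma}\label{countable}
There are countably many compact sets $\K$ of pairs of marked $C^5$ structures,
each on a fixed pair of models, with the following properties. No $\K$ contains an
isomorphic pair, and every pair of non-isomorphic smooth marked structures belongs
to some $\K$, after being transported to the models.
\end{Lemma}

\begin{proof}
On a given model, fix a smooth metric $g_0$ and a smooth connection as references.
For $N=1,2,\dots$, consider the structures with $g\ge g_0/N$ whose coefficients
have $C^6$ norm at most $N$. Their $C^5$ closure is a compact family, and these
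families contain all smooth structures. An open subset of a compact metric space
is a countable union of compact sets. So it is enough to show that the isomorphic
pairs form a closed subset of a product of two compact families.

Take a convergent sequence of pairs with isomorphisms $(\Psi_k,\Phi_k)$. The maps
$\Psi_k$ and $\Psi_k^{-1}$ are uniformly Lipschitz. So are the maps $\Phi_k$, since
in local frames they satisfy $d\Phi_k=\Phi_kA_{1,k}-(\Psi_k^*A_{2,k})\Phi_k$ along
geodesics, where the connection forms $A_{j,k}$ are uniformly bounded. A
subsequence therefore converges uniformly to some $(\Psi,\Phi)$. Short interior
geodesic segments, and parallel transport along them, depend continuously on their
end points and on the coefficients. Thus $(\Psi,\Phi)$ is an isomorphism between
the limits.
\end{proof}

From now on, until Section 5, all structures are marked and of class $C^5$.

\subsection{The direct problem}\label{direct}

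Let $\V$ be a closed subspace of $H^1(M;E)$ containing $H^1_0(M;E)$, and let
$\beta\in L^\infty(B;\Sym(n))$ be non-negative. We write $\lambda_\V(\M,\beta)$ for
the minimum in \eqref{lambda}, with $\alpha$ replaced by $\beta$ and $u$ restricted
to $\V$.

\begin{Lemma}\label{equi}
On a compact family, the functions $\M\mapsto\lambda_\V(\M,\beta)$ are
equicontinuous, uniformly in $\V$ and $\beta\ge0$. Moreover, there is a constant
$C_0$, depending only on the family, such that
\[
|\lambda_\V(\M,\beta)-\lambda_\V(\M,\beta')|\le C_0\norm{\beta-\beta'}_{L^\infty},
\qquad \beta,\beta'\ge0 .
\]
\end{Lemma}

\begin{proof}
The eigenvalue is at most the lowest Dirichlet eigenvalue. Hence the $H^1$ norm of
a normalized minimizer and its boundary term $\int_B\pair{\beta u,u}\,dS$ are
bounded, uniformly in $\M$, $\V$ and $\beta$. Both claims follow by using the
minimizer of one problem as a test section for the other.
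\end{proof}

We next introduce the operators to which Section 3 applies. Let $0\le\rho<1$, let
$B_\rho=\{|x|<\rho\}$, and let $Q$ be an open cube with sides parallel to the axes
and with $\overline Q\subset B\setminus\overline{B_\rho}$. Let $\kappa$ be a
positive $C^5$ function on $\overline Q$. We put
\[
\D=\{u\in H^1(M;E);\ u=0\text{ on }B_\rho\},\qquad \tau u=\kappa^{1/2}u|_Q .
\]
The map $\tau$ is compact from $\D$ to $L^2(Q;\R^n)$. On the latter space we use
the Lebesgue measure, and we denote its inner product by $(\cdot,\cdot)$. For
$v\in L^\infty(Q;\Sym(n))$, let $A(v)$ be the self-adjoint operator of the form
\[
q_v(u)=q(u)+(v\tau u,\tau u),\qquad u\in\D,
\]
and let $\mu(v)$ be its lowest eigenvalue. Thus $A(v)$ is $P+V$ with the Dirichlet
condition on $B_\rho$, a Robin condition on $Q$, and the Neumann condition
elsewhere. On an open subset of $Q$ where $v$ is constant, the eigenfunctions are
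continuous up to the boundary by elliptic regularity.

The operators $A(v)$ have compact resolvent and form an analytic family of type
(B) in the sense of \cite[Ch.~VII]{Kato}. We will use the following standard
facts. Along a line in the variable $v$, the eigenvalues are given by real
analytic branches. Where $\mu$ is simple it is real analytic, with derivative
\begin{equation}\label{firstvar}
d\mu(v)h=(h\tau\phi,\tau\phi),
\end{equation}
$\phi$ being the normalized eigenfunction. In general, the eigenvalues of $A(v+h)$
near $\mu(v)$ are $\mu(v)+b+O(\norm{h}_{L^\infty}^2)$, where $b$ runs through the
eigenvalues of the quadratic form $(h\tau\phi,\tau\phi)$ on the lowest eigenspace
of $A(v)$.

\subsection{Finite speed of propagation and unique continuation}

Write $d$ for the length distance of a Riemannian manifold, and
$M(O,r)=\{x\in M;\ d(x,O)<r\}$. We need Tataru's theorem \cite{Tataru} in the
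following form.

\begin{Theorem}\label{tataru}
Let $(M,g)$ be a Riemannian manifold without boundary, not necessarily complete,
and let $g$, $\nabla$ and $V$ be of class $C^5$. Let $O\subset M$ be open. Suppose
that $w\in H^2_{\mathrm{loc}}((-r,r)\times M;E)$ solves $(\p_t^2+P+V)w=0$ and
vanishes on $(-r,r)\times O$. Then $w(0,\cdot)=0$ on $M(O,r)$.
\end{Theorem}

The local version for systems with scalar principal part, across a
non-characteristic hypersurface, is proved in \cite{EINT} and needs only $C^1$
coefficients. The statement above follows from it by the usual sweeping argument
along curves, see \cite{ET,KKL}.

Let $A=A(v)$ with $v\ge0$. For $u\in L^2(M;E)$ and $\chi\in C_0^\infty(\R)$ we set
\[
u_\chi=\int\chi(t)\cos(t\sqrt A)u\,dt .
\]
This section lies in the domain of every power of $A$.

\begin{Lemma}\label{support}
Let $O$ be a non-empty open subset either of $M$ or of $Q$, and let $r>0$. Then $u$
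vanishes on $M(O,r)$ if and only if $u_\chi|_O=0$ for all
$\chi\in C_0^\infty(-r,r)$. In particular, no eigenfunction of $A$ vanishes on $O$.
\end{Lemma}

\begin{proof}
The space $\D$ is stable under multiplication by Lipschitz functions, and the
boundary term of $q_v$ is non-negative and of order zero. Hence the usual weighted
energy estimate applies, and $\cos(t\sqrt A)$ propagates supports at speed at most
one, see also \cite{Sikora}. This proves the ``only if'' part.

Conversely, let $\chi\in C_0^\infty(-\e,\e)$ and $w(t)=u_{\chi(\cdot-t)}$. Then $w$
solves the wave equation and vanishes on $O$ for $|t|<r-\e$. If $O$ is open in $M$,
we apply Theorem \ref{tataru} in $M^\inter$. If $O\subset Q$, we attach to $M$ a
small exterior collar along $O$ and extend the coefficients to it. As the Robin
term vanishes on $O$, the extension of $w$ by zero is a weak solution, and it is in
$H^2_{\mathrm{loc}}$ by elliptic regularity. We then apply Theorem \ref{tataru}
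with the collar as the open set. In both cases $u_\chi=0$ on $M(O,r-\e)$, and we
let $\chi$ tend to the Dirac mass. The last claim follows by taking $r$ larger than
the diameter of $M$.
\end{proof}

\section{Reconstruction from a sequence of eigenvalues}

In this section we show that the values of $\mu$ along one fixed sequence
determine the structure. By a \emph{step function} we mean a $\Sym(n)$-valued
function that is constant on the cells of some dyadic subdivision of $Q$. We give
step functions the supremum norm. Let $\mathcal W$ be the countable set of step
functions $w$ with rational entries that satisfy $I\le w\le2I$. Choose a sequence
$w_1,w_2,\dots$ in $\mathcal W$ in which every element occurs infinitely often,
and put
\begin{equation}\label{vk}
v_k=I-2^{-k}w_k,\qquad k=1,2,\dots.
\end{equation}
Since $2w_k\ge2I\ge w_{k+1}$, we have $0\le v_1\le v_2\le\cdots$.

\begin{Theorem}\label{sequence}
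Let $\M_1$ and $\M_2$ be two structures, and let $\mu_1$ and $\mu_2$ be defined as
in Section \ref{direct}, with the same $\rho$ and $Q$ but with arbitrary weights
$\kappa_1$ and $\kappa_2$. If $\mu_1(v_k)=\mu_2(v_k)$ for all $k$, then the
structures are isomorphic. The isomorphism can be chosen to be the identity over
some open subset of $Q$.
\end{Theorem}

When $\rho=0$ and $\kappa_j\,dx=dS_j$, the number $\mu_j(v_k)$ is simply the lowest
Robin eigenvalue $\lambda(\M_j,v_k)$. The rest of the section is devoted to the
proof, and we assume the hypotheses of the theorem throughout.

\subsection{Simple ground states}

\begin{Lemma}\label{open}
There is a step function $v_*\ge0$ such that, for all step functions $v$ near
$v_*$, the eigenvalues $\mu_1(v)$ and $\mu_2(v)$ are simple and equal.
\end{Lemma}

\begin{proof}
For a step function $w$, consider the quadratic form
$b_j^w(\phi)=(w\tau_j\phi,\tau_j\phi)$ on the lowest eigenspace of $A_j(I)$. The
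set of those $w$ for which its largest eigenvalue is simple is open, and we claim
that it is dense.

Suppose that the top eigenspace of $b_j^w$ contains two orthonormal vectors $\phi$
and $\phi'$, and write $u=\tau_j\phi$, $u'=\tau_j\phi'$. If $b_j^h$ were a multiple
of the identity on that eigenspace for every step function $h$, we would have
\[
uu^T=u'u'^T,\qquad uu'^T+u'u^T=0\qquad\text{almost everywhere}.
\]
The first identity gives $u'=\pm u$ pointwise, and the second then gives $u=0$.
This contradicts Lemma \ref{support}. Hence there is a step function $h$ such that
replacing $w$ by $w+\e h$, with small $\e>0$, lowers the multiplicity. Repeating
this proves the claim.

We may thus choose a step function $w_*$ with $I<w_*<2I$ for which the largest
eigenvalues of both $b_1^{w_*}$ and $b_2^{w_*}$ are simple. By the perturbation
formula in Section \ref{direct}, there is $\e\in(0,1)$ such that $\mu_j(I-sw)$,
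$j=1,2$, is simple whenever $0<s<\e$ and $\norm{w-w_*}<\e$. We take $\e$ so small
that these $w$ satisfy $I\le w\le2I$.

Fix such a $w$ with rational entries. The functions $s\mapsto\mu_j(I-sw)$ are
analytic on $(0,\e)$, and they extend analytically across $s=0$, each being an
eigenvalue branch. By \eqref{vk} they agree at $s=2^{-k}$ for infinitely many $k$.
Therefore they agree on $(0,\e)$. By continuity the same holds without the
rationality assumption, and we take $v_*=I-\e w_*/2$.
\end{proof}

\subsection{Reconstruction of the Neumann-to-Dirichlet map}

We write $A_j=A_j(v_*)$ and $z_0=\mu_j(v_*)$, and let $\phi_j$ be a normalized
ground state of $A_j$. By Lemma \ref{open} and \eqref{firstvar},
\[
(\tau_1\phi_1)(\tau_1\phi_1)^T=(\tau_2\phi_2)(\tau_2\phi_2)^T\qquad\text{on }Q .
\]
The two traces are continuous in each open cell of $v_*$, and they do not vanish
identically there by Lemma \ref{support}. So we can choose an open dyadic cube
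$Q'$, with closure inside one such cell, and the sign of $\phi_2$, so that
\[
u_0:=\tau_1\phi_1=\tau_2\phi_2\ \text{ is continuous and nowhere zero on }
\overline{Q'}.
\]
From now on $\tau_j$ denotes the weighted trace on $Q'$, and step functions on $Q'$
are extended by zero. Define, on $L^2(Q';\R^n)$,
\[
N_j(z)=\tau_j(A_j-z)^{-1}\tau_j^*
=\sum_\lambda\frac{(\tau_j\Pi_{j,\lambda})(\tau_j\Pi_{j,\lambda})^*}{\lambda-z},
\]
where $\Pi_{j,\lambda}$ are the eigenprojections of $A_j$. This is a meromorphic
function of $z$. It is the Neumann-to-Dirichlet map associated with $A_j$, up to
the weight $\kappa_j$.

\begin{Lemma}\label{ND}
We have $N_1=N_2$.
\end{Lemma}

\begin{proof}
Let $z<z_0$, and let $w$ be a step function on $Q'$ with $\norm{w-I}\le1/2$. For
$s>0$, the inequality $\mu_j(v_*-sw)\ge z$ says that
$s\norm{w^{1/2}\tau_ju}^2\le q_{v_*}(u)-z\norm{u}^2$ for all $u\in\D_j$. Thus it is
equivalent to
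\[
s\le s_j:=\norm{w^{1/2}N_j(z)w^{1/2}}^{-1}.
\]
Keeping only the first term of the series for $N_j$, we see that
$s_j\le2(z_0-z)/\norm{u_0}^2$. If $z$ is close to $z_0$, then both $s_1$ and $s_2$
lie inside the range of $s$ to which Lemma \ref{open} applies, and so $s_1=s_2$.
Writing $K_j(z)=(z_0-z)N_j(z)$, we obtain
\begin{equation}\label{norms}
\norm{K_1(z)^{1/2}wK_1(z)^{1/2}}=\norm{K_2(z)^{1/2}wK_2(z)^{1/2}}
\end{equation}
for all these $w$ and all $z<z_0$ close to $z_0$.

The function $K_j$ is analytic near $z_0$, and $K_j(z_0)=(\cdot,u_0)u_0$ has rank
one. Hence, for real $z$ near $z_0$, the largest eigenvalue $\sigma_j(z)$ of
$K_j(z)$ is simple and has an analytic unit eigenvector $f_j(z)$ with
$f_j(z_0)=u_0/\norm{u_0}$. Let $F_j(z)$ be the operator that equals
$K_j(\sigma_j-K_j)^{-1}$ on $f_j^\perp$ and vanishes on $f_j$. It is symmetric and
analytic near $z_0$. For $w=I+\e h$, second order perturbation theory gives
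\[
\norm{K_j^{1/2}wK_j^{1/2}}
=\sigma_j\big(1+\e(hf_j,f_j)+\e^2(F_jhf_j,hf_j)\big)+O(\e^3).
\]
We compare the coefficients in \eqref{norms}. For $z<z_0$ close to $z_0$, and all
step functions $h$, this gives
\begin{equation}\label{three}
\sigma_1=\sigma_2,\qquad f_1f_1^T=f_2f_2^T\ \text{ a.e.},\qquad
(F_1hf_1,hf_1)=(F_2hf_2,hf_2).
\end{equation}

Put $a=f_1-f_2$ and $b=f_1+f_2$. The second identity reads $ab^T+ba^T=0$. If $a(z)$
were not identically zero, its first non-zero Taylor coefficient $a'$ at $z_0$
would satisfy $a'u_0^T+u_0a'^T=0$ almost everywhere. As $u_0$ is nowhere zero, this
forces $a'=0$, a contradiction. Hence $f_1=f_2$.

In the same way, a first non-zero Taylor coefficient $F'$ of $F_1-F_2$ would
satisfy $(F'hu_0,hu_0)=0$ for all step functions $h$. The sections $hu_0$ are dense
in $L^2(Q';\R^n)$, because $u_0$ is continuous and nowhere zero, and $F'$ is
symmetric. So $F'=0$, and we conclude that $F_1=F_2$.

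Finally, $K_j=\sigma_jF_j(1+F_j)^{-1}$ on $f_j^\perp$. Thus $K_1=K_2$ near $z_0$,
and the claim follows by analytic continuation.
\end{proof}

\subsection{Reconstruction of the manifold}

By Lemma \ref{support}, $\tau_j$ is injective on every eigenspace of $A_j$. Lemma
\ref{ND} therefore shows that $A_1$ and $A_2$ have the same eigenvalues, and that
\[
(\tau_1\Pi_{1,\lambda})(\tau_1\Pi_{1,\lambda})^*
=(\tau_2\Pi_{2,\lambda})(\tau_2\Pi_{2,\lambda})^* .
\]
Hence there is an orthogonal map between the corresponding eigenspaces that
carries $\tau_1$ to $\tau_2$. Summing these maps, we obtain an orthogonal
isomorphism $W:L^2(M_1;E_1)\to L^2(M_2;E_2)$ such that
\begin{equation}\label{W}
WA_1=A_2W,\qquad W\D_1=\D_2,\qquad \tau_2Wu=\tau_1u,\quad u\in\D_1 .
\end{equation}
We say that bounded functions $f_1$ on $M_1$ and $f_2$ on $M_2$ \emph{correspond}
if $Wf_1=f_2W$ as operators. Correspondence is preserved under bounded pointwise
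limits.

\begin{Lemma}\label{isometry}
There is a distance preserving bijection $\Psi:M_1\to M_2$, equal to the identity
on $Q'$, such that $f\circ\Psi$ corresponds to $f$ for every $f\in C(M_2)$.
\end{Lemma}

\begin{proof}
Let $O\subset Q'$ be open. By \eqref{W} and Lemma \ref{support}, a section $u$
vanishes on $M_1(O,r)$ if and only if $Wu$ vanishes on $M_2(O,r)$. Thus the
indicator functions of these sets correspond for every $r>0$, and so do the
functions $d_j(\cdot,O)$. Shrinking $O$ to a point, we see that
\begin{equation}\label{bdist}
d_1(\cdot,y)\text{ corresponds to }d_2(\cdot,y),\qquad y\in Q'.
\end{equation}

Let $\mathcal C_j\subset C(M_j)$ consist of the continuous functions that
correspond to a continuous function on the other manifold. These are isomorphic
closed unital subalgebras. Hence there are a compact metrizable space $X$ and
continuous surjections $\pi_j:M_j\to X$ such that $\mathcal C_j=\pi_j^*C(X)$, and
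$\pi_1^*f$ corresponds to $\pi_2^*f$.

If $Y\subset X$ is open, the indicator functions of the open sets $\pi_j^{-1}(Y)$
correspond. Applying Lemma \ref{support} to these sets, we find as above that the
functions $d_j(\cdot,\pi_j^{-1}(Y))$ correspond. Shrinking $Y$ to a point gives
\begin{equation}\label{fdist}
d_1(\cdot,\pi_1^{-1}(p))\text{ corresponds to }d_2(\cdot,\pi_2^{-1}(p)),
\qquad p\in X .
\end{equation}

We show that $\pi_j$ is injective, dropping the index $j$. Call $x\in M$
\emph{single} if its fibre is $\{x\}$. By \eqref{bdist} and \eqref{fdist}, the
function $d(\cdot,x)$ is constant on the fibres of $\pi$ whenever $x\in Q'$ or $x$
is single.

First let $x$ lie on the normal geodesic from a point $y\in Q'$, at a distance $s$
so small that $d(x,\p M)=s$ and $2s<d(y,\p M\setminus Q')$. Let $x'$ be in the
fibre of $x$. Then $d(x',y)=s$, and $d(x',y')=d(x,y')\ge s$ for $y'\in Q'$. The
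triangle inequality gives $d(x',y')>s$ for the remaining boundary points. So $y$ is
a boundary point nearest to $x'$, whence $x'$ lies on the same normal geodesic and
$x'=x$. Consequently, the largest open subset $\Omega$ of $M^\inter$ that consists
of single points is not empty.

Next let $x\in\Omega$ and $0<d(x,x')<d(x,\p M)$. Join $x$ to $x'$ by a minimizing
geodesic, and pick a point $x_1\in\Omega$ on it, different from $x$. If $x''$ is in
the fibre of $x'$, then
\[
d(x,x'')=d(x,x')=d(x,x_1)+d(x_1,x')=d(x,x_1)+d(x_1,x'').
\]
Thus the segment from $x$ to $x_1$, followed by a shortest path from $x_1$ to
$x''$, is minimizing. It stays in $M^\inter$, so it is a geodesic. It has the same
initial segment and the same length as the first geodesic, and hence $x''=x'$. We
have shown that $\Omega$ contains the open ball of radius $d(x,\p M)$ about each of
its points $x$. Therefore $\Omega$ is closed in the connected set $M^\inter$, and
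so $\Omega=M^\inter$. Two points of one fibre now have the same distance to every
interior point, and must coincide.

It follows that $\Psi=\pi_2^{-1}\circ\pi_1$ is a homeomorphism and that
$f\circ\Psi$ corresponds to $f$. It preserves distances by \eqref{fdist}, and it is
the identity on $Q'$ by \eqref{bdist}.
\end{proof}

\subsection{Reconstruction of the connection}

The map $\Psi$ carries $M_1^\inter$ onto $M_2^\inter$, and it is linear in normal
coordinates. So it is a $C^4$ isometry there, and we use it to identify the two
interiors. By Lemma \ref{isometry}, $W$ commutes with multiplication by continuous
functions. It is therefore given by a measurable field of orthogonal maps
$\Phi(x):E_{1,x}\to E_{2,x}$. Since $W\D_1=\D_2$, this field is in
$H^1_{\mathrm{loc}}$, and
\[
\Phi^{-1}\nabla_2\Phi=\nabla_1+b,
\]
where $b$ is an $L^2_{\mathrm{loc}}$ one-form with values in the skew-symmetric
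endomorphisms.

Let $u$ and $u'$ be smooth sections of $E_1$ with compact support in the interior.
By \eqref{W}, the bilinear forms satisfy $q_2(\Phi u,\Phi u')=q_1(u,u')$. For
either structure, and for any smooth function $f$,
\[
q(fu,u')-q(u,fu')
=\int_M\big(\pair{u,\nabla_{\grad f}u'}-\pair{\nabla_{\grad f}u,u'}\big)
\,d\mathrm{vol}_g .
\]
Comparing the two structures gives
$\int_M\pair{b(\grad f)u,u'}\,d\mathrm{vol}_g=0$, and hence $b=0$. The equality of
the forms now gives $V_2\Phi=\Phi V_1$.

The equation $b=0$ shows that $\Phi$ is $C^1$ in the interior, commutes with
parallel transport, and has bounded derivative in local frames. So it extends
continuously to the boundary, and $(\Psi,\Phi)$ is an isomorphism. Finally,
$\tau_2W=\tau_1$ means that $\kappa_2^{1/2}\Phi=\kappa_1^{1/2}I$ on $Q'$. As $\Phi$
is orthogonal, $\Phi=I$ there. This proves Theorem \ref{sequence}.

\section{Reduction to a single Robin coefficient}

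In this section we imitate any finite part of the sequence \eqref{vk} by the
multiples of one smooth coefficient, which may be chosen arbitrarily close to a
given element of $\A$. We write $x=(x^1,x'')$ for points of $B$, and fix the weight
\begin{equation}\label{kappa}
\kappa=\pi\,\big(\det(g_{ab})_{2\le a,b\le m-1}\big)^{1/2},
\end{equation}
with $\kappa=\pi$ if $m=2$. Thus $\kappa\,dx''$ is $\pi$ times the Riemannian
measure of the slice $\Sigma_c=\{x\in B;\ x^1=c\}$. This weight depends on the
unknown metric, which is why we allowed arbitrary weights in Theorem
\ref{sequence}.

\subsection{Dirichlet conditions on thin strips}

Let $Q_1,\dots,Q_L\subset Q$ be open dyadic cubes, let $a_1,\dots,a_L>0$, and let
$e_1,\dots,e_L\in\R^n$ be unit vectors. For small $\delta>0$ we put
$\omega_i=\exp(-1/(a_i\delta))$ and
\[
S_i^\delta=\{x\in Q_i;\ |x^1-c|<\omega_i\text{ for some }c\in\delta(\Z+i/L)\}.
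\]
These sets do not depend on the structure. For $\I\subset\{1,\dots,L\}$ we define
\[
\V_\I^\delta=\{u\in\D;\ \pair{u,e_i}=0\text{ on }S_i^\delta\text{ for }i\in\I\},
\qquad
v_\I=\sum_{i\in\I}a_i1_{Q_i}e_ie_i^T .
\]

\begin{Lemma}\label{strips}
As $\delta\to0$, we have $\lambda_{\V_\I^\delta}(\M,0)\to\mu(v_\I)$, uniformly for
$\M$ in a compact family.
\end{Lemma}

\begin{proof}
By Lemma \ref{equi} it is enough to prove the convergence for a fixed $\M$. We
extend the orthonormal frame to a neighbourhood of $\overline Q$ in $M$. Near a
slice $\Sigma_c$ we use coordinates $(p,s,r)$. Here $r$ is the distance to $\p M$,
$s$ is the signed distance in $\p M$ from the nearest boundary point to $\Sigma_c$,
and $p\in\Sigma_c$ is the point at which this distance is attained.

Let $\varrho=(s^2+r^2)^{1/2}$ and $R=\theta\delta$. We fix $\theta>0$ so small that
the half-tubes $\{\varrho<R\}$ about the slices $\Sigma_c$, $c\in(\delta/L)\Z$, are
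disjoint near $\overline Q$. Uniformly in $c$, we have in these half-tubes
\[
g=(1+O(\delta))\,(ds^2+dr^2+g|_{\Sigma_c}),
\]
and $C^{-1}|s|\le|x^1-c|\le C|s|$ on $\p M$. Note that
\begin{equation}\label{log}
\delta\log\frac{R}{C^{\pm1}\omega_i}\to\frac1{a_i},\qquad\delta\to0 .
\end{equation}
We say that a half-tube is of type $i$ if $c\in\delta(\Z+i/L)$.

\emph{Upper bound.} Let $u\in\D$ be smooth near $\overline Q$. Such sections are
dense in $\D$. Choose smooth cut-off functions $\zeta_i$ that equal one near
$\overline{Q_i}$ and are supported in a small neighbourhood of it. On the
half-tubes of type $i$ let
\[
\chi_i=\min\Big(1,\frac{\log(R/\varrho)}{\log(R/(C\omega_i))}\Big),
\]
and let $\chi_i=0$ elsewhere. Then
\[
u_\delta=u-\sum_{i\in\I}\zeta_i\chi_i\pair{u,e_i}e_i\in\V_\I^\delta .
\]
By \eqref{log}, the Dirichlet integral of $\chi_i$ over a half-disc
$\{p=\text{const}\}$ is
\[
\frac{\pi}{\log(R/(C\omega_i))}=(1+o(1))\,\pi a_i\delta .
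\]
So $u_\delta-u$ is bounded in $H^1$. Its support has volume tending to zero, and
hence it tends to zero weakly in $H^1$ and strongly in $L^2$. The sum over $c$ is a
Riemann sum, and we get
\[
q(u_\delta)\to q(u)+\sum_{i\in\I}a_i\int_B\zeta_i^2\pair{u,e_i}^2\kappa\,dx .
\]
Letting $\zeta_i$ decrease to the indicator function of $\overline{Q_i}$ and
minimizing over $u$, we obtain $\limsup\lambda_{\V_\I^\delta}(\M,0)\le\mu(v_\I)$.

\emph{Lower bound.} Let $u_\delta\in\V_\I^\delta$ be normalized minimizers. Along a
subsequence that realizes the lower limit, they converge to some normalized
$u\in\D$, weakly in $H^1$ and strongly in $L^2(M)$ and $L^2(\p M)$. The volume of
the collar $\{r<R\}$ tends to zero, and so
\begin{equation}\label{bulk}
\liminf\int_{\{r\ge R\}}|\nabla u_\delta|^2\ge\int_M|\nabla u|^2 .
\end{equation}
The $L^2$ norm of $u_\delta$ in the collar also tends to zero. Thus in the
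half-tubes we may replace $\nabla$ by $d$ at the cost of an error $o(1)$.

Fix $i\in\I$ and a cube $Q^\circ$ with closure in $Q_i$, and put
$f_\delta=\pair{u_\delta,e_i}$ and $f=\pair{u,e_i}$. For a function $h$, denote by
$\bar h(p,\varrho)$ its mean over the half-circle of radius $\varrho$ above $p$,
and by $\mathcal E(h,p)$ its Dirichlet integral over the half-disc of radius $R$.
For small $\delta$ and almost every $p\in\Sigma_c\cap Q^\circ$ of type $i$, the
trace of $f_\delta$ vanishes on the segment $|s|<\omega':=\omega_i/C$.

The scale invariant Poincar\'e inequality bounds $\bar f_\delta(p,\omega')^2$ by a
constant times the Dirichlet integral over $\{\varrho<\omega'\}$. The
Cauchy--Schwarz inequality along the radii bounds
$|\bar f_\delta(p,R)-\bar f_\delta(p,\omega')|^2$ by $\pi^{-1}\log(R/\omega')$ times
the Dirichlet integral over $\{\omega'<\varrho<R\}$. Together these give
\[
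\bar f_\delta(p,R)^2\le\big(\pi^{-1}\log(R/\omega')+C'\big)\,\mathcal E(f_\delta,p).
\]
By \eqref{log}, the integral of $|du_\delta|^2$ over the half-tubes of type $i$ is
therefore at least $(a_i-o(1))[f_\delta]_\delta^2$, where
\[
[h]_\delta^2=\pi\delta\sum_{c\in\delta(\Z+i/L)}
\int_{\Sigma_c\cap Q^\circ}\bar h(p,R)^2\,dp
\]
and $dp$ is the Riemannian measure of $\Sigma_c$.

For continuous $h$ we have $[h]_\delta^2\to\int_{Q^\circ}h^2\kappa\,dx$. The
Poincar\'e inequality also gives
\[
\bar h(p,R)^2\le\frac{C'}{R}\int_{-R}^Rh(p,s,0)^2\,ds+C'\mathcal E(h,p),
\]
so that
$[h]_\delta^2\le C''\big(\norm{h}_{L^2(\p M)}^2+\delta\norm{dh}_{L^2(M)}^2\big)$,
the norms being taken near $\overline Q$. We apply this to the difference between
$f_\delta$ and a smooth function that approximates $f$ on the boundary. As
$[\cdot]_\delta$ is a seminorm, it follows that
$[f_\delta]_\delta^2\to\int_{Q^\circ}f^2\kappa\,dx$.

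The half-tubes are disjoint and lie in the collar. So we may add their
contributions to \eqref{bulk} and let the cubes $Q^\circ$ exhaust the $Q_i$. This
gives $\liminf q(u_\delta)\ge q_{v_\I}(u)\ge\mu(v_\I)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For a compact set $\K$ as in Lemma \ref{countable}, let $\G(\K)$ be the set of
those $\alpha\in\A$ such that every pair $(\M_1,\M_2)\in\K$ satisfies
$\lambda(\M_1,t\alpha)\ne\lambda(\M_2,t\alpha)$ for some $t\in\T$. We will show
that $\G(\K)$ is open and dense. By Baire's theorem, the intersection $\G$ of these
countably many sets is then a dense $G_\delta$, and by Lemma \ref{countable} it has
the required property.

Let $\alpha\in\G(\K)$. By Lemma \ref{equi} and compactness, finitely many values of
$t$ separate all the pairs in $\K$, with a positive margin. The Lipschitz estimate
in the same lemma shows that they still do so after a small change of $\alpha$.
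Hence $\G(\K)$ is open.

Now let $\mathcal U\subset\A$ be open and non-empty. The elements of $\A$ vanish to
infinite order on $\p B$, so those with compact support in $B$ are dense. After
adding a small scalar multiple of $I$, we find $\rho\in(0,1)$ and
$\alpha_0\in\mathcal U$ that is positive definite on $B_\rho$ and zero elsewhere.
Choose a cube $Q$ with $\overline Q\subset B\setminus\overline{B_\rho}$, and define
$\mu_j$ by means of $\rho$, $Q$ and the weight \eqref{kappa} of $\M_j$.

By Theorem \ref{sequence}, each pair in $\K$ has $\mu_1(v_k)\ne\mu_2(v_k)$ for some
$k$. These numbers depend continuously on the structures. Hence there are $k_0$ and
$\eta>0$ such that
\begin{equation}\label{margin}
\max_{k\le k_0}|\mu_1(v_k)-\mu_2(v_k)|\ge7\eta\qquad\text{on }\K .
\end{equation}
The step functions $v_1,v_2-v_1,\dots,v_{k_0}-v_{k_0-1}$ are non-negative.
Diagonalizing them on each cell, we find $Q_i$, $a_i$, $e_i$ and index sets
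$\emptyset=\I_0\subset\I_1\subset\dots\subset\I_{k_0}$ such that $v_k=v_{\I_k}$. By
Lemma \ref{strips} we can fix $\delta$ so that, with $\V_k=\V_{\I_k}^\delta$,
\begin{equation}\label{err1}
|\lambda_{\V_k}(\M,0)-\mu(v_k)|\le\eta,\qquad k\le k_0 .
\end{equation}
Here and below, $\M$ is any structure that occurs in a pair in $\K$.

Choose non-negative functions $b_i\in C_0^\infty(B)$ with $\{b_i>0\}=S_i^\delta$,
and set
\[
\alpha_k=\sum_{i\in\I_k\setminus\I_{k-1}}b_i\,e_ie_i^T,\qquad
\beta_k=\alpha_0+\e_1\alpha_1+\dots+\e_k\alpha_k,
\]
with numbers $\e_k>0$ to be chosen. Whatever these numbers are, a section
$u\in H^1$ satisfies $\int_B\pair{\beta_ku,u}\,dS=0$ if and only if $u\in\V_k$. It
follows that
\begin{equation}\label{saturate}
\lambda(\M,t\beta_k)\to\lambda_{\V_k}(\M,0),\qquad t\to\infty .
\end{equation}
Indeed, the left-hand side never exceeds the right-hand side. Its normalized
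minimizers are therefore bounded in $H^1$, and any weak limit of them is a
normalized element of $\V_k$, so \eqref{saturate} follows by lower semicontinuity.
The convergence is uniform in $\M$ by Lemma \ref{equi}.

We choose $\e_1,t_1,\e_2,t_2,\dots$ in this order. At step $k$, take $\e_k$ so small
that $\beta_k\in\mathcal U$ and
\[
C_0t_l\e_k\norm{\alpha_k}_{L^\infty}\le\eta/k_0,\qquad l<k,
\]
where $C_0$ is the constant of Lemma \ref{equi}. Then use \eqref{saturate} to find
$t_k\in\T$ such that
\begin{equation}\label{err2}
|\lambda(\M,t_k\beta_k)-\lambda_{\V_k}(\M,0)|\le\eta .
\end{equation}
Put $\alpha=\beta_{k_0}\in\mathcal U$. By Lemma \ref{equi} and the choice of the
later $\e$'s, we have $|\lambda(\M,t_k\alpha)-\lambda(\M,t_k\beta_k)|\le\eta$.
Together with \eqref{err1} and \eqref{err2}, this gives
\[
|\lambda(\M,t_k\alpha)-\mu(v_k)|\le3\eta,\qquad k\le k_0 .
\]
By \eqref{margin}, every pair in $\K$ satisfies
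$|\lambda(\M_1,t_k\alpha)-\lambda(\M_2,t_k\alpha)|\ge\eta$ for some $k$. Thus
$\alpha\in\G(\K)\cap\mathcal U$, and Theorem \ref{main} is proved.

\begin{Remark}\label{hermitian}
A Hermitian bundle with a compatible connection and a Hermitian potential is a real
structure with a parallel orthogonal complex structure. Take the frames in the
markings to be unitary, let $\alpha$ be real-linear, and require isomorphisms to be
complex-linear. Lemma \ref{countable} is unchanged. The map $\Phi$ in Theorem
\ref{sequence} is parallel and equals the identity on $Q'$, so it is complex-linear
everywhere. Hence Theorem \ref{main} holds in this setting. Complex-linear
coefficients would not do in general, since on a line bundle they cannot tell a
connection from its complex conjugate.
\end{Remark}

\begin{Remark}\label{dirichlet}
We may impose the Dirichlet condition on $\p M\setminus\overline B$ in place of the
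Neumann condition. This only adds the requirement $u=0$ on
$\p M\setminus\overline B$ to \eqref{lambda} and to the definition of $\D$. None of
the proofs is affected.
\end{Remark}

\section{Perturbation series and Borg's theorem}

\subsection{Proofs of the corollaries}

Let $\G_0$ be the set given by Theorem \ref{main} for $\T=(0,\infty)$.

\begin{proof}[Proof of Corollary \ref{series}]
Let $\alpha\in\G_0$. In the scalar case the lowest eigenvalue is simple for every
$t\in\R$, since $M$ is connected. So $t\mapsto\lambda(\M,t\alpha)$ is real analytic
on $\R$ and is determined by its Taylor series at the origin. Theorem \ref{main}
now applies. An isometry between connected Euclidean domains is the restriction of
a rigid motion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{borg}]
If $\T$ is unbounded, the claim is contained in Theorem \ref{main}. Otherwise $\T$
has a finite accumulation point $t_0$, and we take $\alpha\in\G_0$. For each
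structure, the eigenvalues with coefficient $t\alpha$ are given by branches that
are real analytic on $\R$, see \cite[Ch.~VII]{Kato}. For $t$ near $t_0$, only
finitely many branches meet a given bounded interval.

Suppose that two structures have the same spectrum for all $t\in\T$. Then each
branch of one of them agrees with a single branch of the other along a sequence
tending to $t_0$, and hence identically. So the spectra, and in particular the
lowest eigenvalues, agree for all $t>0$. Theorem \ref{main} applies again.
\end{proof}

\subsection{Two examples}\label{examples}

We first show that Theorem \ref{main} fails, for every $\alpha$, if $\T$ has $N$
elements. Fix a scalar structure, and let $b_1,\dots,b_{N+1}$ be bump functions
with disjoint supports in $M^\inter$, each having $1$ as its only non-zero critical
value. Consider the potentials $V_s=\sum s_ib_i$ with $s_i\in(i,i+1)$. The non-zero
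critical values of $V_s$ are the numbers $s_i$, so these structures are pairwise
non-isomorphic. The data depends continuously on $s$, and a continuous map from an
open subset of $\R^{N+1}$ to $\R^N$ is not injective.

Next we show that some condition on $\alpha$ is needed, even if $\T=(0,\infty)$.
Let $M$ be the unit ball of $\R^3$ with cylindrical coordinates
$(\varrho,\theta,h)$, and consider the scalar case with $V=0$. Let the patch be a
polar cap, and let $\alpha$ be independent of $\theta$. For a one-form $a$ in the
variables $(\varrho,h)$, supported away from the axis and the boundary, put
\[
g_a=d\varrho^2+dh^2+\varrho^2(d\theta+a)^2 .
\]
The ground state is simple and positive, and so it is independent of $\theta$. On
such functions, all the integrals in \eqref{lambda} are independent of $a$. Thus
$\lambda(\M,t\alpha)$ is the same as for the Euclidean ball, for every $t$. However,
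the scalar curvature of $g_a$ is a negative multiple of $\varrho^2|da|^2$, and
$g_a$ is not flat unless $da=0$.

\end{document}
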